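\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Wh}{\mathrm{Wh}}
\newcommand{\Wall}{\mathrm{Wall}}
\newcommand{\TOP}{\mathrm{TOP}}
\newcommand{\Cob}{\mathrm{Cob}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\map}{\operatorname{map}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\half}{\tfrac12}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(}\theenumi\textup{)}}
\title{A Direct Proof of the Stable Fibering Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
When does a map of compact topological manifolds become homotopic to a bundle
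projection after its source is multiplied by a disk? Steimle answered this
question by two obstructions in algebraic $K$-theory. We give a direct proof of
his theorem, in which an explicit formula for an embedding takes the place of
parametrized Whitehead torsion and of the computation of stable structure
spaces. The same formula classifies the stable fiberings. An example shows that
this classification has to keep track of a marking.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Can a map $f\colon M\to B$ of compact topological manifolds be deformed into a
bundle projection, and in how many ways? Over the circle this problem was
studied by Browder--Levine \cite{BL}, Farrell \cite{Far} and Siebenmann
\cite{Sie}, and over higher spheres by Casson \cite{Cas}. Chapman--Ferry
\cite{CF} considered Hilbert cube manifolds, and Farrell--L\"uck--Steimle
\cite{FLS} found torsion obstructions over any base.

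Steimle \cite{St} obtained a complete answer after stabilization. One says that
$f$ \emph{stably fibers} if some composite $f\circ\pr\colon M\times D^n\to B$ is
homotopic to the projection of a bundle of compact manifolds. Write
$f=p\circ\lambda$, where $\lambda\colon M\to E$ is a homotopy equivalence and
$p\colon E\to B$ is a fibration with fiber $F$. There are two obstructions,
recalled in section \ref{sec:def}:
\begin{itemize}
\item a class $\Wall(p)\in H^0(B;\Wh(F))$, defined when $F$ is finitely
dominated;
\item when $\Wall(p)=0$, a class $o(f)$ in the cokernel of a homomorphism
\[\pi_0(\beta)\colon H^0(B;\Omega\Wh(F))\to\Wh(\pi_1E).\]
\end{itemize}
Our aim is a short proof of the main theorem of \cite{St}.

\begin{thm}[Existence]\label{thm:ex}
For $f$ to stably fiber it is necessary and sufficient that $p$ have finitely
dominated fibers, that $\Wall(p)=0$, and that $o(f)=0$.
\end{thm}

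For the second question, let $C$ be the set of bundle projections
$g\colon M\times D^n\to B$ homotopic to $f\circ\pr$, with $n$ arbitrary. Put
$g\sim g'$ if, after stabilization, $g=g'\eta$ for a homeomorphism $\eta$
homotopic to the identity. A \emph{marked fibering} is a map
$\varphi\colon M\times D^n\to E$, homotopic to $\lambda\circ\pr$, such that
$p\varphi$ is a bundle projection. A homotopy from $f\circ\pr$ to $g\in C$ lifts
to a marking of $g$. Let $\tilde C$ be the set of marked fiberings. Put
$\varphi\sim\varphi'$ if, after stabilization, there is a homeomorphism $\eta$
such that $p\varphi=p\varphi'\eta$ and $\varphi$ is homotopic to $\varphi'\eta$
over $B$. Finally, let $\Gamma$ be the group of fiber homotopy classes of those
self-equivalences of $p$ which, as maps $E\to E$, are homotopic to the identity.
It acts on $\tilde C/{\sim}$ by composition.

\begin{thm}[Classification]\label{thm:cl}
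Assume that $f$ stably fibers. Then there is a bijection
$\tilde C/{\sim}\cong\ker\pi_0(\beta)$, and $C/{\sim}$ is the set of
$\Gamma$-orbits of $\tilde C/{\sim}$.
\end{thm}

This differs from the wording of \cite[Theorem 1.2]{St}, where $C/{\sim}$ itself
is said to be in bijection with the kernel. The set computed there is
$\tilde C/{\sim}$, and its identification with $C/{\sim}$ in
\cite[Lemma 3.1(iii)]{St} neglects the choice of homotopy. The change is
necessary: in section \ref{sec:example} we give an example in which the kernel
is finite and $C/{\sim}$ is strictly smaller.

The proof in \cite{St} rests on the main theorem of \cite{St2}. That paper
constructs a parametrized Whitehead torsion from the excisive $A$-theory
characteristic, proves composition, additivity and product rules for it, and
combines these with Hoehn's computation of stable structure spaces \cite{Hoe}.
We use none of these results. We keep two deep theorems which also underlie the
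original proof. One is the criterion of Dwyer--Weiss--Williams for
$\Wall(p)=0$, which is needed even to define $o(f)$. The other is the stable
parametrized $h$-cobordism theorem, applied to the single manifold $F$.

The argument runs as follows. Formula \eqref{eq:e} turns a map of vertical
tangent microbundles into a stable fiberwise embedding, with no appeal to
immersion theory or general position. Hence every fiber homotopy equivalence
becomes the inclusion of one end of a bundle of $h$-cobordisms, once its target
is replaced by a disk bundle. We use this fact twice. Over $B$, it shows that the
image of $\pi_0(\beta)$ consists of the classical torsions of fiber homotopy
equivalences. Over a point, it shows that a manifold which is simple homotopy
equivalent to the total space of a bundle stably fibers.

Several of the ideas have been used before. The second application is Mazur's
stable equivalence theorem \cite{Maz}, and \eqref{eq:e} is an explicit form of
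Milnor's method for producing stable normal microbundles \cite{Mil}. Stable
tangential structures are compared with $h$-cobordisms in \cite[\S10]{DWW} and
\cite{Hoe}. The use of discrete homeomorphism groups comes from
\cite[\S2]{DWW}, and the torsion formula for total spaces is known from
\cite{And,FLS}. The closest earlier argument is \cite[Theorem 4.3]{St}. It proves
sufficiency for smoothable manifolds by means of disk bundles, $h$-cobordisms and
thickenings, but takes its $h$-cobordisms from the theory of \cite{St2}.

Section \ref{sec:cob} contains the geometric construction, and section
\ref{sec:proof} deduces both theorems. The standard facts on topological bundles
that we need are gathered in an appendix.

\section{Definition of the obstructions}\label{sec:def}

Manifolds are compact and topological and may have boundary. A \emph{bundle} is a
fiber bundle whose fibers are manifolds. We put $J=[-1,1]$, use $J^n$ in place of
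$D^n$, and write $\pr$ for any projection that forgets a cube. Everything splits
over the components of $B$, so we take $B$ to be connected. The symbol $\simeq_B$
denotes homotopy over $B$. Recall that a map between fibrations which commutes
with the projections up to homotopy can be deformed to a map over $B$. If it is a
homotopy equivalence, the result is a fiber homotopy equivalence.

The Whitehead spectrum $\Wh(X)$ is the cofiber of the assembly map
$X_+\wedge A(*)\to A(X)$ in connective $A$-theory. Its first homotopy group is
$\Wh(\pi_1X)$, understood as a sum over the components of $X$. Applying $\Wh$ or
$\Omega\Wh$ to the fibers of $p$ gives fibrations over $B$, whose groups of
vertical homotopy classes of sections are $H^0(B;\Wh(F))$ and
$H^0(B;\Omega\Wh(F))$. For finitely dominated $F$, the class $\Wall(p)$ is the
image in the first group of the parametrized $A$-theory characteristic of
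\cite{DWW}. All we need to know about it is the following.

\begin{thm}[{Dwyer--Weiss--Williams \cite[\S10]{DWW}}]\label{thm:DWW}
A fibration $p$ over $B$ with finitely dominated fibers is fiber homotopy
equivalent to a bundle if and only if $\Wall(p)=0$.
\end{thm}

Let $i\colon F\to E$ be the inclusion of the fiber over a point $b$. The
homomorphism $\pi_0(\beta)$ is the composite
\[H^0(B;\Omega\Wh(F))\xrightarrow{\text{restriction to }b}\Wh(\pi_1F)
\xrightarrow{\chi(B)\cdot i_*}\Wh(\pi_1E).\]
It depends only on the fiber homotopy type of $p$.

\begin{defn}
If $\Wall(p)=0$, choose the factorization $f=p\lambda$ so that $p$ is a bundle.
Then $o(f)$ is the class of the Whitehead torsion $\tau(\lambda)\in\Wh(\pi_1E)$
in the cokernel of $\pi_0(\beta)$.
\end{defn}

Independence of the choice is proved in section \ref{sec:proof}. For a homotopy
equivalence $\psi\colon E\to Y$ of manifolds we write
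$\bar\tau(\psi)=\psi_*^{-1}\tau(\psi)\in\Wh(\pi_1E)$. The composition formula
then reads
\begin{equation}\label{eq:comp}
\psi_*^{-1}\tau(\psi\lambda)=\tau(\lambda)+\bar\tau(\psi).
\end{equation}

\section{From homotopy equivalences to \texorpdfstring{$h$}{h}-cobordisms}
\label{sec:cob}

For a bundle $X$ over $B$, let $\partial^vX$ be the fiberwise boundary and
$X^\circ$ the fiberwise interior. Let $\hat X$ be the result of attaching an open
external collar along $\partial^vX$. We shorten this collar whenever convenient,
and for $X\times J^N$ we use $\hat X\times(-2,2)^N$. The vertical tangent
microbundle $T_X$ is $\hat X\to\hat X\times_B\hat X\to\hat X$. The inclusions
$X^\circ\subset X\subset\hat X$ are fiber homotopy equivalences, so $T_X$ may be
regarded as a microbundle over any of the three.

\begin{defn}
Let $X$ and $Y$ be bundles of equal fiber dimension. An \emph{embedding} of $X$
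in $Y$ is an injective map $c\colon\hat X\to Y^\circ$ over $B$. A \emph{formal
embedding} is a microbundle map $\Phi\colon T_X\to T_Y$ covering a map
$\varphi\colon\hat X\to Y^\circ$ over $B$.
\end{defn}

Explicitly, $\Phi$ is given by points $\Phi_x(y)\in Y^\circ_b$ which depend
continuously on $(x,y)\in\hat X_b\times\hat X_b$ and on $b$, for $(x,y)$ near the
diagonal. Each $\Phi_x$ is injective, and $\Phi_x(x)=\varphi(x)$. An embedding
$c$ has the \emph{derivative} $dc$ given by $dc_x(y)=c(y)$. Its stabilization
$c\times\half$ is the embedding $(y,v)\mapsto(c(y),v/2)$ of $X\times J^N$ in
$Y\times J^N$.

\begin{lem}\label{lem:emb}
For a suitable $N$ the following holds.
\begin{enumerate}
\item If $\Phi$ is a formal embedding covering $\varphi$, there is an embedding
$e$ of $X\times J^N$ in $Y\times J^N$ with $\pr\circ e\simeq_B\varphi\circ\pr$.
\item If two embeddings $c_0,c_1$ have homotopic derivatives, then
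$c_0\times\half$ and $c_1\times\half$ are isotopic through embeddings.
\end{enumerate}
\end{lem}

\begin{proof}
Lemma \ref{lem:transport}(i) provides a map
$\iota\colon\hat X\to(-\half,\half)^N$ and fiberwise neighborhood retractions
$r_b$, with $r_b(\iota(y))=y$ for $y\in\hat X_b$. For such $y$ and for
$v\in(-2,2)^N$ put
\begin{equation}\label{eq:e}
e(y,v)=\bigl(\Phi_{r_b(u)}(y),\,u\bigr),\qquad\text{where }
u=\iota(y)+\varepsilon v.
\end{equation}
For $\varepsilon=0$ this is $(\varphi(y),\iota(y))$. By compactness there is
$0<\varepsilon<\frac14$ for which the formula is defined for all $v$ and all $y$
in a neighborhood of $X$. Its values lie in $Y^\circ\times(-1,1)^N$. The map $e$
is injective: $b$ and $u$ determine $x=r_b(u)$, then $\Phi_x(y)$ determines $y$,
and then $u$ determines $v$. The first coordinate of $e(y,0)$ is $\varphi(y)$.
This proves (i).

For (ii), apply \eqref{eq:e}, with a single $\varepsilon$, to a homotopy from
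$dc_0$ to $dc_1$. The result is an isotopy between the embeddings
$(y,v)\mapsto(c_\nu(y),\iota(y)+\varepsilon v)$ for $\nu=0,1$. Linear
interpolation in the second coordinate joins these to $c_\nu\times\half$.
\end{proof}

\begin{defn}
A \emph{weak $h$-cobordism} $(W,j)$ on a bundle $X$ consists of a bundle $W$ and
a homeomorphism $j$ over $B$ from $X$ onto a subbundle of $\partial^vW$, such
that $j\colon X\to W$ is a homotopy equivalence. Here the pair $(W,j(X))$ is to
be locally trivial, and $j(X_b)\subset\partial W_b$ locally flat of codimension
zero. It is an \emph{$h$-cobordism} if, in addition, the closure of
$\partial W_b-j(X_b)$ includes into $W_b$ by a homotopy equivalence.

Let $\Cob(X)$ be the set of weak $h$-cobordisms on the bundles $X\times J^k$,
$k\geq0$, modulo isomorphism and the stabilization
$(W,j)\mapsto(W\times J,j\times\id)$.
\end{defn}

If an embedding $c$ of $X$ in $Y$ is a homotopy equivalence, then by (A2)
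\[Z(c)=\bigl(Y\times J,\ x\mapsto(c(x),-1)\bigr)\]
is a weak $h$-cobordism on $X$.

\begin{lem}\label{lem:weak}
Let $(W,j)$ be a weak $h$-cobordism on $X$.
\begin{enumerate}
\item $W\times J^3$ is an $h$-cobordism on $X\times J^3$.
\item If $B$ is a point and $j$ is simple, then $W\times J^6$ is homeomorphic to
$X\times J^7$, with $j\times\id$ corresponding to the inclusion of a face.
\end{enumerate}
\end{lem}

\begin{proof}
For (i) we work in one fiber. If $V$ is the closure of $\partial W-j(X)$, the
corresponding part of $\partial(W\times J^3)$ is
$V'=V\times J^3\cup W\times\partial J^3$. The pair $(V',W\times\partial J^3)$ is
$2$-connected, so $V'\to W\times J^3$ induces isomorphisms on $\pi_0$ and
$\pi_1$. By Poincar\'e--Lefschetz duality, the homology of $(W\times J^3,V')$
with any local coefficients is a cohomology group of
$(W\times J^3,X\times J^3)$, and so it vanishes. Whitehead's theorem gives (i).
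Part (ii) now follows from the $s$-cobordism theorem.
\end{proof}

\begin{prop}\label{prop:key}
Let $\psi\colon X\to Y$ be a fiber homotopy equivalence of bundles. There are a
disk bundle $\pi\colon W\to Y$ and a weak $h$-cobordism $(W,j)$ on some
$X\times J^k$ such that $\pi j\simeq_B\psi\circ\pr$. If $T_X$ and $\psi^*T_Y$ are
stably isomorphic, then $\pi$ can be taken to be trivial.
\end{prop}

\begin{proof}
Suppose first that $T_X$ and $\psi^*T_Y$ are stably isomorphic. After $X$ and $Y$
have been multiplied by suitable cubes, such an isomorphism is a formal embedding
covering a map fiber homotopic to $\psi$. Take $(W,j)=Z(e)$, with $e$ as in Lemma
\ref{lem:emb}(i).

In general, (A3) gives an $\RR^m$-bundle $\xi$ over $Y$ such that $T_X$ is stably
isomorphic to $\psi^*(T_Y\oplus\xi)$. Let $D(\xi)\to Y$ be the disk bundle of
Lemma \ref{lem:disk}(i), with its section $s$. The first case applies to
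$s\psi\colon X\to D(\xi)$.
\end{proof}

It remains to relate $\Cob(E)$ to $K$-theory. For a manifold $F$, the stable
$h$-cobordism space $\calH(F)$ is the colimit, under multiplication by $J$, of
the classifying spaces for families of $h$-cobordisms on $F\times J^k$.

\begin{thm}[{Waldhausen--Jahren--Rognes \cite[Theorem 0.1]{WJR}}]\label{thm:WJR}
There is a homotopy equivalence $\calH(F)\simeq\Omega\Wh(F)$, natural in $F$. On
path components it sends $(W,j)$ to $\bar\tau(j)\in\Wh(\pi_1F)$.
\end{thm}

We need naturality only for the discrete group of homeomorphisms of $F$. The sign
convention for $\pi_1\Wh(F)\cong\Wh(\pi_1F)$ is immaterial, since it affects
neither the image nor the kernel of $\pi_0(\beta)$.

\begin{prop}\label{prop:theta}
For a bundle $p\colon E\to B$ there is a bijection
\[\theta\colon\Cob(E)\to H^0(B;\Omega\Wh(F)),\]
equivariant for bundle automorphisms of $E$, such that
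$\pi_0(\beta)\,\theta(W,j)=\bar\tau(j)$.
\end{prop}

\begin{proof}
Let $G$ be the simplicial group of homeomorphisms of $F$, and $G^\delta$ the
underlying discrete group. The universal bundle over $BG$ has associated
fibrations with fibers $\calH(F)$ and $\Omega\Wh(F)$. By Theorem \ref{thm:WJR}
they become equivalent over $BG^\delta$. The map $BG^\delta\to BG$ is acyclic
(\cite{McD}; see \cite[\S2]{DWW}), so it is a plus construction. Therefore, for
any space $K$, it identifies $\map(BG,K)$ up to homotopy with a union of
components of $\map(BG^\delta,K)$. Taking for $K$ the classifying space of
fibrations with fiber $\Omega\Wh(F)$, we see that the equivalence extends over
$BG$.

Pull this equivalence back to $B$. As $B$ is compact, the vertical homotopy
classes of sections of the first fibration are the stable isomorphism classes of
$h$-cobordisms on $E$. By Lemma \ref{lem:weak}(i) these form $\Cob(E)$. This
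defines $\theta$, which is equivariant because it is induced from $BG$.

The class $\theta(W,j)$ restricts to $\bar\tau(j_b)$ at $b$. So we have to show
that
\[\bar\tau(j)=\chi(B)\cdot x,\qquad\text{where }x=i_*\bar\tau(j_b).\]
The element $x\in\Wh(\pi_1E)$ is locally constant in $b$, hence independent of
$b$. Replacing $B$ by $B\times J^6$ changes neither side, so we may assume that
$B$ has a handle decomposition. Over a handle of index $q$ the pair given by
$(W,j)$ is trivial. By the product formula, the torsion of $j$ over the handle
maps to $x$ in $\Wh(\pi_1E)$, and its torsion over the attaching region maps to
$\chi(S^{q-1})x$. By the sum formula the handle contributes
$x-\chi(S^{q-1})x=(-1)^qx$. Now sum over the handles.
\end{proof}

\section{Proof of Theorems \ref{thm:ex} and \ref{thm:cl}}\label{sec:proof}

\subsection{Existence}

\begin{prop}\label{prop:image}
For a bundle $p\colon E\to B$, the image of $\pi_0(\beta)$ is the set of torsions
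$\bar\tau(\psi)$ of fiber homotopy equivalences $\psi\colon E\to Y$ to bundles
$Y$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:theta}, the image consists of the torsions $\bar\tau(j)$
of weak $h$-cobordisms on the bundles $E\times J^k$. Each of these is the torsion
of the fiber homotopy equivalence $j|_{E\times0}$. Conversely, given $\psi$,
Proposition \ref{prop:key} provides $(W,j)$ with $\bar\tau(j)=\bar\tau(\psi)$,
because disk bundle projections are simple.
\end{proof}

It follows that $o(f)$ is well defined. Indeed, two factorizations
$f=p\lambda=p'\lambda'$ through bundles are related by a fiber homotopy
equivalence $\psi$ with $\psi\lambda\simeq\lambda'$, and by \eqref{eq:comp} the
two torsions differ by $\bar\tau(\psi)$.

\begin{proof}[Proof of Theorem \ref{thm:ex}]
Suppose that $g\colon M\times J^n\to B$ is a bundle projection homotopic to
$f\circ\pr$. Then $p$ is fiber homotopy equivalent to $g$. Hence $F$ is finitely
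dominated, and $\Wall(p)=0$ by Theorem \ref{thm:DWW}. Choose $p$ to be a bundle.
There is a fiber homotopy equivalence $\psi\colon E\to M\times J^n$ such that
$\psi\lambda$ is homotopic to the inclusion of $M\times0$, which is simple. By
\eqref{eq:comp} we have $\tau(\lambda)=-\bar\tau(\psi)$, so $o(f)=0$ by
Proposition \ref{prop:image}.

Conversely, suppose that the three conditions hold. By Theorem \ref{thm:DWW} we
may choose $p$ to be a bundle. Proposition \ref{prop:image} gives a bundle
$q\colon Y\to B$ and a fiber homotopy equivalence $\psi\colon E\to Y$ with
$\bar\tau(\psi)=-\tau(\lambda)$. Thus $\psi\lambda\colon M\to Y$ is simple. Apply
Proposition \ref{prop:key} to $\psi\lambda$, this time \emph{over a point}. We
obtain a disk bundle $\pi\colon W\to Y$ and a weak $h$-cobordism $(W,j)$ on
$M\times J^k$ with $\pi j\simeq\psi\lambda\circ\pr$. In particular $j$ is simple.
By Lemma \ref{lem:weak}(ii) we may assume, after stabilization, that
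$W=M\times J^{k+1}$ and that $j$ is the inclusion of a face. The map
$q\pi\colon M\times J^{k+1}\to B$ is a bundle projection by Lemma
\ref{lem:transport}(ii). On that face, and hence everywhere, it is homotopic to
$q\psi\lambda\circ\pr=f\circ\pr$.
\end{proof}

\subsection{Classification}

We need the following uniqueness statement to accompany Proposition
\ref{prop:key}.

\begin{prop}\label{prop:unique}
If $(Y,j_0)$ and $(Y,j_1)$ are weak $h$-cobordisms on $X$, and $j_0\simeq_Bj_1$
as maps to $Y$, then they define the same element of $\Cob(X)$.
\end{prop}

\begin{proof}
We begin with three observations.

(a) \emph{The stabilization of a weak $h$-cobordism $(Y,j)$ is isomorphic to
$Z(c)$, for an embedding $c\simeq_Bj\circ\pr$ of $X\times J$ in $Y$.} Choose a
fiberwise collar $\partial^vY\times[0,3]\subset Y$ and put
$c(x,t)=(j(x),\frac{3-t}2)$. A collar in the complement of $j(X)$ in
$\partial^vY$ extends $c$ over $\hat X\times(-2,2)$. The rectangle
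$[0,3]\times J$ has a homeomorphism which fixes $3\times J$ pointwise and sends
$(0,t)$ to $(\frac{3-t}2,-1)$. Multiply it by $\partial^vY$ and extend by the
identity to $Y\times J$. This is the required isomorphism.

(b) \emph{$Z(c\times\half)$ is isomorphic to $Z(c)\times J^N$.} Use a
homeomorphism $J\times J^N\to J^N\times J$ which sends $(-1,v)$ to $(v/2,-1)$.

(c) \emph{If $c$ and $c'$ are isotopic, or differ by a bundle automorphism of
$Y$, then $Z(c)\cong Z(c')$.} The first case is isotopy extension (A2), and the
second is immediate.

By (a) it suffices to compare $Z(c_0)$ and $Z(c_1)$ for fiber homotopic
embeddings $c_0,c_1$. Covering the homotopy, we deform $dc_0$ to a formal
embedding over $c_1$. It differs from $dc_1$ by an automorphism of $c_1^*T_Y$.
Since $c_1$ is a homotopy equivalence, (A3) gives a map $a\colon Y\to\TOP(m)$
such that
\[(\id\oplus a)\circ(dc_0\oplus\id)\simeq dc_1\oplus\id.\]
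Let $\tilde a$ be the automorphism of $Y\times J^{m+1}$ from Lemma
\ref{lem:disk}(ii). Then $\tilde a\circ(c_0\times\half)$ and $c_1\times\half$
have homotopic derivatives. By Lemma \ref{lem:emb}(ii) they become isotopic after
a further stabilization. Now (b) and (c) finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cl}]
Nothing changes if we stabilize $M$, deform $f$ and $\lambda$, or replace $p$ by
a fiber homotopy equivalent fibration. So we may assume that $E=M$, that
$\lambda=\id$, and that $p=f$ is a bundle. By Proposition \ref{prop:theta},
$\ker\pi_0(\beta)$ corresponds to the set $\Cob_0(E)$ of classes $[W,j]$ with $j$
simple.

Let $\varphi\in\tilde C$. Write $Y$ for $M\times J^n$ with the projection
$p\varphi$, and let $\psi\colon E\to Y$ be a fiber homotopy inverse of $\varphi$.
As a map of manifolds, $\psi$ is homotopic to the inclusion of $M\times0$. So it
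is simple, and it preserves the stable tangent microbundles of the total spaces.
By Lemma \ref{lem:transport}(ii), this means that stably
\[T_E\oplus p^*TB\cong\psi^*T_Y\oplus p^*TB.\]
Cancel $p^*TB$. Proposition \ref{prop:key} then gives a weak $h$-cobordism
$(Y\times J^l,j)$ with $\pr\circ j\simeq_B\psi\circ\pr$. By Proposition
\ref{prop:unique}, its class in $\Cob_0(E)$ depends only on the equivalence class
of $\varphi$. We have defined a map
\[\tilde C/{\sim}\to\Cob_0(E).\]

This map is injective. A stable isomorphism between the weak $h$-cobordisms of
$\varphi$ and $\varphi'$ is a bundle homeomorphism $\eta$ with
$\eta\psi\simeq_B\psi'$, that is, with $\varphi\simeq_B\varphi'\eta$.

It is also surjective. Given $[W,j]\in\Cob_0(E)$, forget the projections to $B$
and apply Lemma \ref{lem:weak}(ii). After stabilization, the total space $W$
becomes $M\times J^{k+1}$ and $j$ becomes the inclusion of a face. A fiber
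homotopy inverse of $j|_{E\times0}$ is then a marked fibering, and its image is
$[W,j]$.

Finally, $\varphi\mapsto p\varphi$ induces a map $\tilde C/{\sim}\to C/{\sim}$.
It is onto by homotopy lifting, and it is constant on $\Gamma$-orbits. Suppose
that $p\varphi=p\varphi'\eta$ with $\eta\simeq\id$, and let $\psi$ be a fiber
homotopy inverse of $\varphi$. Then $\gamma=\varphi'\eta\psi$ lies in $\Gamma$
and $\gamma\varphi\simeq_B\varphi'\eta$. So $\gamma\varphi\sim\varphi'$, and the
fibers of the map are exactly the orbits.
\end{proof}

\section{Example: Marked vs.\ unmarked fiberings}\label{sec:example}

This section is not used in the proofs above. It shows that the action of
$\Gamma$ cannot be left out of Theorem \ref{thm:cl}.

\begin{prop}
There is a bundle projection $f$ for which $\ker\pi_0(\beta)$ is finite and has
more elements than $C/{\sim}$.
\end{prop}

\begin{proof}
\emph{An automorphism.} Regard the Hopf map $S^{15}\to S^8$ as a sphere bundle
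with structure group $SO(8)$, and let $\mathcal G$ be its gauge group.
Restriction to one fiber gives an exact sequence
\[\pi_7\mathcal G\to\pi_7SO(8)\to\pi_{14}SO(8).\]
The last group is finite, evaluation $\pi_7SO(8)\to\pi_7S^7$ is onto, and
$\pi_7(\map(S^{15},S^{15}),\id)$ is finite. Passing to a multiple, we therefore
find a based map $\kappa\colon S^7\to\mathcal G$ with two properties. It is
nullhomotopic in $\map(S^{15},S^{15})$, and for a point $z_0$ the map
$w\mapsto\kappa(w)z_0$ to the fiber through $z_0$ has non-zero degree.

Let $p_0\colon S^{15}\times S^7\to S^8$ be the Hopf map on the first factor. Its
fiber is $F=S^7\times S^7$. The formula $\gamma_0(z,w)=(\kappa(w)z,w)$ defines an
automorphism of $p_0$. It is homotopic to the identity of the total space, but
acts non-trivially on $H_7(F;\QQ)$.

\emph{The Whitehead spectrum of $F$.} Since $\Wh(*)$ is contractible, there is a
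natural exact sequence of reduced groups
\[\pi_q\tilde A(F)\to\pi_q\Wh(F)\to\tilde H_{q-1}(F;A(*))\to
\pi_{q-1}\tilde A(F).\]
We use the following known facts.
\begin{itemize}
\item $\tilde A(F)$ is $6$-connected, because $F$ is \cite{Wal}.
\item The homotopy groups of $A(F)$ and $A(*)$ are finitely generated \cite{Dwy}.
\item $\pi_qA(*)\otimes\QQ=K_q(\mathbb Z)\otimes\QQ$ is $0$ for $q=1$ and $\QQ$
for $q=5$ \cite{Wal,Bor}.
\item $\pi_q\tilde A(F)\otimes\QQ$ is the reduced cyclic homology of
$C_*(\Omega F;\QQ)$ in degree $q-1$ \cite{Goo}. This algebra is equivalent to a
polynomial algebra on two generators of degree $6$, so the group vanishes for
$8\leq q\leq12$.
\end{itemize}
Hence $\Wh(F)$ is $6$-connected with finitely generated homotopy groups, and
$\pi_9\Wh(F)$ is finite. Moreover $\pi_{13}\Wh(F)\otimes\QQ$ surjects naturally
onto $H_7(F;\QQ)\otimes\pi_5A(*)$. So $\gamma_0$ acts non-trivially on
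$\pi_{13}\Wh(F)\otimes\QQ$, and therefore on $\pi_{13}\Wh(F)/\ell$ for some prime
$\ell$.

\emph{The bundle.} Let $P$ be a manifold homotopy equivalent to
$S^3\cup_\ell e^4$, and put
\[f=p=p_0\times\id\colon S^{15}\times S^7\times P\to S^8\times P=B,\qquad
\gamma=\gamma_0\times\id\in\Gamma.\]
The total space is simply connected, so $\ker\pi_0(\beta)$ is all of
$H^0(B;\Omega\Wh(F))$. This group is $[P,S]$, where $S$ is the infinite loop
space of sections of the $\Omega\Wh$-fibration of $p_0$. The fibration
$\Omega^9\Wh(F)\to S\to\Omega\Wh(F)$ shows that $\pi_qS\cong\pi_{q+9}\Wh(F)$ for
$q\leq4$. Thus $[P,S]$ is the sum of the finite group $\pi_9\Wh(F)$ and of the
reduced group $[P,S]_*$, which sits in an exact sequence
\[0\to\pi_{13}\Wh(F)/\ell\to[P,S]_*\to
\{x\in\pi_{12}\Wh(F):\ell x=0\}\to0.\]
So the kernel is finite, and $\gamma_*$ acts non-trivially on it.

If $\varphi\in\tilde C$ corresponds to $[W,j]$, then $\gamma\varphi$ corresponds
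to $[W,j\circ(\gamma^{-1}\times\id)]$. Since $\theta$ is equivariant, $\gamma$
acts on $\tilde C/{\sim}\cong\ker\pi_0(\beta)$ by $\gamma_*$. There are
consequently fewer orbits than elements.
\end{proof}

\appendix
\section{Topological bundles}

We use the following classical results.
\begin{description}
\item[(A1)] Whitehead torsion is defined for homotopy equivalences of compact
ANRs and satisfies the composition, sum and product formulas. Homeomorphisms and
disk bundle projections are simple \cite{Cha}. Manifolds of dimension at least
$6$ have handle decompositions, and $h$-cobordisms of dimension at least $6$ with
zero torsion are products \cite[Essay III]{KS}.
\item[(A2)] The fiberwise boundary of a bundle has a fiberwise collar; the
patching argument of \cite{Con} applies to the local collars given by local
trivializations. If $c$ is an embedding of $X$ in $Y$, then the pair $(Y,c(X))$
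is locally trivial, and isotopic embeddings differ on $X$ by a bundle
automorphism of $Y$. This is the isotopy extension theorem with parameters
\cite[Theorem 5.1]{EK}.
\item[(A3)] Over a space $X$ of finite homotopy type, every microbundle contains
an $\RR^m$-bundle with structure group
$\TOP(m)=\mathrm{Homeo}(\RR^m,0)$. Stable microbundles and their isomorphisms are
classified by $\map(X,B\TOP)$, which is a group-like $H$-space under Whitney sum
\cite{Mil,Kis}. So stable microbundles can be subtracted, and adding a
microbundle $\xi$ identifies the fundamental groups of $\map(X,B\TOP)$ at $0$ and
at $\xi$. The latter says that every automorphism of $\xi$ is stably homotopic to
$\id_\xi\oplus a$ for some $a\colon X\to\TOP(m)$.
\end{description}

When several base spaces occur, we write $T_{X/B}$ for the vertical tangent
microbundle over $B$.

\begin{lem}\label{lem:transport}
\begin{enumerate}
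\item For a bundle $X$ over $B$ there are a map
$\iota\colon\hat X\to(-\half,\half)^N$ and a continuous map
$(b,u)\mapsto r_b(u)\in\hat X_b$, defined on an open subset of $B\times\RR^N$,
such that $r_b(\iota(y))=y$ for all $y\in\hat X_b$.
\item If $\pi\colon X\to Y$ and $Y\to B$ are bundles, then so is $X\to B$, and
$T_{X/B}\cong\pi^*T_{Y/B}\oplus T_{X/Y}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $X$ be a bundle over a manifold $Y$. Near the diagonal of $Y\times Y$ the two
projections are homotopic relative to the diagonal, so the two pull-backs of $X$
are isomorphic there. This gives a continuous family of homeomorphisms
$h_{y,y'}\colon X_y\to X_{y'}$ for $y'$ near $y$. Composing with $h_{y,y}^{-1}$,
we arrange that $h_{y,y}=\id$. The family extends over the external collar.

(i) Take $Y=B$. The space $\hat X$ is a Euclidean neighborhood retract, so there
is a topological embedding $\iota$ into some $(-\half,\half)^N$ with a
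neighborhood retraction $\rho$ onto $\hat X$. Put $r_b(u)=h_{b',b}(\rho(u))$,
where $b'$ is the image of $\rho(u)$ in $B$.

(ii) Over a contractible chart $U\subset B$ with $Y|_U=U\times Y_b$, the bundle
$\pi$ is pulled back from $Y_b$. So $X\to B$ is locally trivial. At an interior
point $x$, the isomorphism of microbundles is
$x'\mapsto(\pi(x'),\,h_{\pi(x'),\pi(x)}(x'))$.
\end{proof}

\begin{lem}\label{lem:disk}
Let $Y$ be a bundle over $B$.
\begin{enumerate}
\item For every $\RR^m$-bundle $\xi$ over $Y$ there is a disk bundle
$D(\xi)\to Y$ with a section $s$ such that
$s^*T_{D(\xi)/B}\cong T_{Y/B}\oplus\xi\oplus\RR$.
\item For every $a\colon Y\to\TOP(m)$ there is an automorphism $\tilde a$ of
$Y\times J^{m+1}$ over $Y$ which fixes $Y\times0$, and whose derivative along
$Y^\circ\times0$ is homotopic to $\id\oplus a\oplus\id$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $D(\xi)$ be the fiberwise cone on the fiberwise one-point compactification of
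$\xi$. It is a $D^{m+1}$-bundle which contains $\xi\times(0,1)$ as an open
subset. Let $s$ be the section $(0,\half)$. Then (i) follows from Lemma
\ref{lem:transport}(ii).

The construction is functorial, so $a$ induces an automorphism $\tilde a$ of
$D(Y\times\RR^m)$. Identify this bundle with $Y\times J^{m+1}$ in such a way
that $\tilde a(y,v,t)=(y,a(y)v,t)$ near $Y\times0$. The derivative at $(y,0,0)$
is $(y',v,t)\mapsto(y',a(y')v,t)$. The homotopy between the two projections near
the diagonal of $Y\times Y$ deforms $a(y')$ to $a(y)$ in this formula, which
proves (ii).
\end{proof}

\begin{thebibliography}{DWW03}

\bibitem[And74]{And} D.~R. Anderson, \emph{The Whitehead torsion of a
fiber-homotopy equivalence}, Michigan Math. J. 21 (1974).

\bibitem[Bor74]{Bor} A.~Borel, \emph{Stable real cohomology of arithmetic
groups}, Ann. Sci. \'Ecole Norm. Sup. 7 (1974).

\bibitem[BL66]{BL} W.~Browder and J.~Levine, \emph{Fibering manifolds over a
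circle}, Comment. Math. Helv. 40 (1966).

\bibitem[Cas67]{Cas} A.~Casson, \emph{Fibrations over spheres}, Topology 6
(1967).

\bibitem[Cha77]{Cha} T.~A. Chapman, \emph{Simple homotopy theory for ANR's},
General Topology Appl. 7 (1977).

\bibitem[CF78]{CF} T.~A. Chapman and S.~Ferry, \emph{Fibering Hilbert cube
manifolds over ANRs}, Compositio Math. 36 (1978).

\bibitem[Con71]{Con} R.~Connelly, \emph{A new proof of Brown's collaring
theorem}, Proc. Amer. Math. Soc. 27 (1971).

\bibitem[Dwy80]{Dwy} W.~Dwyer, \emph{Twisted homological stability for general
linear groups}, Ann. of Math. 111 (1980).

\bibitem[DWW03]{DWW} W.~Dwyer, M.~Weiss and B.~Williams, \emph{A parametrized
index theorem for the algebraic $K$-theory Euler class}, Acta Math. 190 (2003).

\bibitem[EK71]{EK} R.~Edwards and R.~Kirby, \emph{Deformations of spaces of
imbeddings}, Ann. of Math. 93 (1971).

\bibitem[Far71]{Far} F.~T. Farrell, \emph{The obstruction to fibering a manifold
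over a circle}, Indiana Univ. Math. J. 21 (1971).

\bibitem[FLS10]{FLS} F.~T. Farrell, W.~L\"uck and W.~Steimle, \emph{Obstructions
to fibering a manifold}, Geom. Dedicata 148 (2010).

\bibitem[Goo86]{Goo} T.~Goodwillie, \emph{Relative algebraic $K$-theory and
cyclic homology}, Ann. of Math. 124 (1986).

\bibitem[Hoe09]{Hoe} S.~Hoehn, Ph.D. thesis, University of Notre Dame, 2009.

\bibitem[KS77]{KS} R.~Kirby and L.~Siebenmann, \emph{Foundational essays on
topological manifolds, smoothings, and triangulations}, Ann. of Math. Studies 88,
1977.

\bibitem[Kis64]{Kis} J.~Kister, \emph{Microbundles are fibre bundles}, Ann. of
Math. 80 (1964).

\bibitem[Maz63]{Maz} B.~Mazur, \emph{Differential topology from the point of view
of simple homotopy theory}, Publ. Math. IH\'ES 15 (1963).

\bibitem[McD80]{McD} D.~McDuff, \emph{The homology of some groups of
diffeomorphisms}, Comment. Math. Helv. 55 (1980).

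\bibitem[Mil64]{Mil} J.~Milnor, \emph{Microbundles I}, Topology 3, suppl.~1
(1964).

\bibitem[Sie70]{Sie} L.~Siebenmann, \emph{A total Whitehead torsion obstruction
to fibering over the circle}, Comment. Math. Helv. 45 (1970).

\bibitem[Ste11a]{St} W.~Steimle, \emph{Obstructions to stably fibering
manifolds}, arXiv:1105.4744. Statements and numbering refer to the version of May
2011.

\bibitem[Ste11b]{St2} W.~Steimle, \emph{Higher Whitehead torsion and the
geometric assembly map}, arXiv:1105.2116.

\bibitem[Wal78]{Wal} F.~Waldhausen, \emph{Algebraic $K$-theory of topological
spaces I}, Proc. Sympos. Pure Math. 32, 1978.

\bibitem[WJR13]{WJR} F.~Waldhausen, B.~Jahren and J.~Rognes, \emph{Spaces of PL
manifolds and categories of simple maps}, Ann. of Math. Studies 186, 2013.

\end{thebibliography}

\end{document}
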